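\documentclass[10pt,oneside]{amsart}
\usepackage[paper=a4paper,text={140mm,215mm},centering]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\Ker{\operatorname{Ker}}
\def\tr{\operatorname{tr}}
\def\vol{\operatorname{vol}}
\def\SL{\operatorname{SL}}
\def\PSL{\operatorname{PSL}}
\def\GL{\operatorname{GL}}
\def\ncl#1{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Prescribing epimorphisms of knot groups]
{Prescribing meridional and non-meridional epimorphisms of knot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

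\begin{abstract}
  Cha and Suzuki found knot groups which map onto the trefoil group or
  the figure eight group, but not by any epimorphism preserving
  meridians.  We show that a nontrivial knot group is the target of such
  an example exactly when it has a normal generator which no automorphism
  takes to a meridian.  This covers all torus knots, 2-bridge knots and
  cable knots.  For each such target there are infinitely many hyperbolic
  sources for which the epimorphism is unique up to automorphisms.  We
  also determine how the epimorphism order and the meridional epimorphism
  order can differ: hyperbolic knots realize every nested pair of partial
  orders on a countable set in which each element has finitely many
  predecessors.
\end{abstract}

\maketitle

\section{Introduction}

Let $E(K)$ be the exterior of a knot $K\subset S^3$, and let
$G(K)=\pi_1E(K)$.  We write $K\ge K'$ when $G(K')$ is a quotient of
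$G(K)$.  This relation has been tabulated for small knots by Kitano and
Suzuki~\cite{KS}, and studied for 2-bridge knots by Ohtsuki, Riley and
Sakuma~\cite{ORS}.  Its peripheral version was studied by Silver and
Whitten~\cite{SW}.  Agol and Liu~\cite{AL} proved that only finitely many
knot groups are quotients of a given one.  In the other direction,
Gonz\'alez-Acu\~na~\cite{GA} and Johnson~\cite{Jo} showed that any normal
generator of a finitely generated group is the image of a meridian under
an epimorphism from some knot group.  Their theorem produces one
epimorphism, and does not say which other epimorphisms the resulting knot
group has.

\subsection*{Two orders on knots}

A homomorphism of knot groups is \emph{meridional} if it takes meridians
to meridians, with either orientation allowed.  We write $K\ge_m K'$ when
there is a meridional epimorphism $G(K)\to G(K')$.  Whether $K\ge K'$
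implies $K\ge_m K'$ was raised in~\cite{SWW}, and Cha and
Suzuki~\cite[Theorem~1.1]{CS} showed that it fails for infinitely many
pairs of prime knots.  In all their pairs $K'$ is the trefoil or the
figure eight knot.  One knot $K$ for each of these two targets is
certified by a machine computation of twisted Alexander polynomials, and
the remaining knots are satellites built from these two.  This leaves the
extent of the phenomenon open.

\begin{question}
  Which knots $K'$ occur in such a pair?  How different can the relations
  $\ge$ and $\ge_m$ be?
\end{question}

Following Silver, Whitten and Williams~\cite{SWW}, a
\emph{pseudo-meridian} is a normal generator of a knot group which is not
the image of a meridian under an automorphism.  (In~\cite{CS} the word is
used for all normal generators.)

\begin{theorem}\label{thm:targets}
  For a nontrivial knot $K'$ the following are equivalent.
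  \begin{enumerate}
  \item There is a knot $K$ with $K\ge K'$ and $K\not\ge_m K'$.
  \item There are infinitely many hyperbolic knots $K$ such that
    $K\not\ge_m K'$ and there is exactly one epimorphism $G(K)\to G(K')$
    up to automorphisms of $G(K')$.
  \item The group $G(K')$ has a pseudo-meridian.
  \end{enumerate}
\end{theorem}

Condition (3) holds for all nontrivial torus knots, all 2-bridge knots and
all hyperbolic knots of unknotting number one~\cite{SWW}, and for all
cable knots~\cite{Du}; see~\cite{Te} for further cases.  So (2) holds for
all of these targets.  It is conjectured in~\cite{SWW} that every
nontrivial knot group has infinitely many pseudo-meridians up to
automorphisms.  We do not settle this conjecture, although we verify it
for some hyperbolic knot above any given knot
(Corollary~\ref{cor:cofinal}).

Theorem~\ref{thm:targets} comes from a version of the
Gonz\'alez-Acu\~na--Johnson theorem in which all the epimorphisms onto
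given targets are prescribed.

\begin{theorem}\label{thm:prescribed}
  Let $K_1,\ldots,K_k$ $(k\ge0)$ be knots, not necessarily distinct, and
  let $w_i$ be a normal generator of $G(K_i)$.  Let $\mathcal K$ be a
  finite set of nontrivial knots.  Then there are hyperbolic knots $K$ of
  arbitrarily large volume, with a meridian $\mu$ and epimorphisms
  $\varphi_i\colon G(K)\to G(K_i)$, such that
  \begin{enumerate}
  \item $\varphi_i(\mu)=w_i$ for each $i$;
  \item every epimorphism $G(K)\to G(K')$ with $K'\in\mathcal K$ factors
    through some~$\varphi_i$.
  \end{enumerate}
\end{theorem}

For the second question, consider any family of knots with pairwise
non-isomorphic groups.  It is countable.  Both $\ge$ and $\ge_m$ are
partial orders on it, since knot groups are Hopfian, and the second is
contained in the first.  By the theorem of Agol and Liu, each member has
only finitely many members below it.  Our main result is that there is no
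other restriction.

\begin{theorem}\label{thm:orders}
  Let $\ge$ and $\succeq$ be partial orders on a countable set
  $\mathcal P$.  Suppose that $a\succeq b$ implies $a\ge b$, and that
  $\{b\mid a\ge b\}$ is finite for every $a$.  Then there are hyperbolic
  knots $K_a$ $(a\in\mathcal P)$ such that
  \[
  K_a\ge K_b\iff a\ge b,\qquad K_a\ge_m K_b\iff a\succeq b .
  \]
\end{theorem}

For example, there is an infinite chain $K_1\le K_2\le\cdots$ of
hyperbolic knots with no meridional epimorphism between the groups of any
two distinct members.  This special case already contains
\cite[Theorem~1.1]{CS}.

The proofs use no machine computation.  Cha and Suzuki tie into a knot a
companion whose group can only have abelian image in the target, and this
leaves the set of epimorphisms unchanged.  We do the same with a
two-string tangle.  Now two meridians are forced to commute, so the set of
epimorphisms can be made smaller.  In Section~\ref{sec:tangles} we
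describe this operation and the two tangles that we need.  In
Section~\ref{sec:equation} we show that the first tangle has the required
property, by solving the equation $x^py^qz^r=1$ in knot groups.
Theorems~\ref{thm:targets} and~\ref{thm:prescribed} are proved in
Section~\ref{sec:prescribed}.  In Section~\ref{sec:orders} we prove
Theorem~\ref{thm:orders}, using the second tangle to supply
pseudo-meridians.

\section{Construction of hyperbolic knots by tangle insertion}
\label{sec:tangles}

In this section we set up the topological constructions.  We write
$[g,h]=ghg^{-1}h^{-1}$, and $\ncl{\;}$ denotes normal closure.

\subsection{Tangle insertion and fundamental groups}

A \emph{tangle} $(B,t)$ consists of two disjoint proper arcs $t$, the
strands, in a 3-ball $B$.  Its exterior $W$ meets $\partial B$ in a
four-holed sphere $F$, which we call the \emph{frontier}.  The group
$\pi_1W$ is normally generated by meridians of the two strands, and these
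form a basis of $H_1(W)=\Z^2$.  The tangle is \emph{trivial} if it is
homeomorphic to $(D^2,\text{two points})\times I$.

Let $M$ be the exterior of a knot or of a tangle.  Let
$\beta_1,\ldots,\beta_s$ be disjoint proper arcs in $M$ whose endpoints
lie on distinct meridian circles.  Thickening $\beta_j$ gives a ball $B_j$
which meets the knot or tangle in a trivial tangle.  The group of this
trivial tangle is free on the meridians $x_j,y_j$ at the two ends of
$\beta_j$, based along $\beta_j$.  To \emph{insert} a tangle along
$\beta_j$ is to put it in place of this trivial tangle, glued so that its
strands join the four endpoints in the same pairs as before.  Any tangle
can be glued in this way.  Let $M^*$ be the exterior obtained by inserting
a tangle along each $\beta_j$.  Both $M$ and $M^*$ contain
$Y=M-\bigcup\operatorname{int}B_j$, which is homeomorphic to the exterior
of the arcs in~$M$.

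\begin{lemma}\label{lem:insertion}
  There is an epimorphism
  \[
  \theta\colon\pi_1M^*\longrightarrow
  \pi_1M/\ncl{[x_1,y_1],\ldots,[x_s,y_s]}
  \]
  commuting with the maps from $\pi_1Y$.  Its kernel is normally generated
  by the commutator subgroups of the groups of the inserted tangles.
\end{lemma}

\begin{proof}
  Fill the balls $B_j$ with any tangles, with exteriors $W_j$ and
  frontiers $F_j$, and kill the commutator subgroup of each $\pi_1W_j$.
  The maps $\pi_1F_j\to H_1(W_j)$ are onto.  So by van Kampen's theorem
  the resulting group is the quotient of $\pi_1Y$ by the normal closure of
  their kernels.  These kernels depend only on how the strands pair the
  endpoints.  Thus $M^*$ and $M$ give the same quotient.
\end{proof}

\subsection{Hyperbolicity and volume}

A compact orientable 3-manifold with nonempty boundary, other than a ball,
is \emph{excellent} if it is irreducible, its boundary is incompressible,
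and all properly embedded incompressible annuli and tori are boundary
parallel.

\begin{theorem}[Myers {\cite[Theorem~1.1]{My}}]\label{thm:myers}
  In a compact connected orientable 3-manifold with no boundary spheres,
  every nonempty finite family of disjoint proper arcs is homotopic,
  relative to its endpoints, to a family of disjoint proper arcs with
  excellent exterior.
\end{theorem}

In this subsection we allow a tangle to have closed components in addition
to its two strands.  Call a tangle \emph{simple} if its exterior $W$ is
irreducible, its frontier is incompressible in $W$, every incompressible
torus in $W$ is boundary parallel, and it has no local knots.  The last
condition means that any ball in $B$ whose boundary meets $t$ in two
points meets $t$ in an unknotted arc.

If a tangle has neither closed components nor local knots, and its
frontier is compressible, then it is trivial.  Indeed, meridians are
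nonzero in $H_1(W)$, so a compressing disk separates the two strands, and
each strand is unknotted in its half of~$B$.

\begin{lemma}\label{lem:gluing}
  Let $L\subset S^3$ be a link, and let $B_1,\ldots,B_s$ be disjoint balls
  meeting $L$ in simple tangles, whose union meets every component of $L$.
  Suppose that $Y=E(L)-\bigcup\operatorname{int}B_j$ is excellent.  Then
  the frontiers of the tangles are incompressible in $E(L)$, and $L$ is
  hyperbolic with $\vol(L)\ge v_8s$.  Here $v_8$ is the volume of the
  regular ideal octahedron.
\end{lemma}

The hyperbolicity assertion is a variant of the gluing lemmas
of~\cite{My}.

\begin{proof}
  Let $F$ be the union of the frontiers, and let $W_j$ be the tangle
  exteriors.  The surface $\partial Y$ consists of $F$ and some meridional
  annuli.  The cores of these annuli are essential and pairwise
  non-parallel in $\partial Y$.  Hence $F$ is incompressible in $Y$.  It
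  follows that $F$ is incompressible in $E(L)$ and that $E(L)$ is
  irreducible.

  Let $T\subset E(L)$ be an incompressible torus, isotoped to meet $F$ in
  as few curves as possible.  If $T$ misses $F$, it lies in some $W_j$ and
  is boundary parallel.  Otherwise $F$ cuts $T$ into incompressible
  annuli.  Each one in $Y$ is parallel to an annulus in $\partial Y$.  By
  minimality the latter is not contained in $F$, so it is a meridional
  annulus together with two collars in $F$.  In particular, every curve of
  $T\cap F$ encircles a single puncture of~$F$.

  Now cap off an annulus of $T\cap W_j$ by two disks, each meeting $L$
  once.  Since there are no local knots, the annulus is either parallel
  into $F$, which minimality excludes, or parallel to the tube around a
  strand.  Thus all the annuli of $T$ are tubes following $L$.  So $T$ can
  be isotoped into a collar of $\partial E(L)$, and it is boundary
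  parallel.

  The group of $L$ contains the group of a component of $\partial Y$, a
  closed surface of genus at least two.  So $E(L)$ is not Seifert fibered,
  and $L$ is hyperbolic by Thurston's theorem~\cite{Th}.  By Agol, Storm
  and Thurston~\cite[Theorem~9.1]{AST}, $\vol(L)$ is at least $-v_8$ times
  the Euler characteristic of the guts of $E(L)$ cut along the essential
  surface $F$; the guts are what remains after removing the characteristic
  submanifold.  As $Y$ has no essential disks or annuli, it is a component
  of the guts.  Finally $\chi(Y)=\chi(F)/2=-s$.
\end{proof}

The only tangle with a closed component that we use is the \emph{ring
tangle}.  It consists of two vertical strands in $D^2\times I$ and a
horizontal circle $\gamma$ around both of them.  Its exterior is
$P\times I$, with $P$ a pair of pants, glued along an annulus to a collar
of $\partial N(\gamma)$.  So it is irreducible, and its group is
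$\pi_1P*_{\Z}\Z^2\cong\Z*\Z^2$.  Every subgroup $\Z^2$ is peripheral, and
the normal form for the amalgam shows that the group of the frontier
injects.  A ball exhibiting a local knot cannot contain $\gamma$, which
links both strands, so it would give an incompressible torus that is not
boundary parallel.  Hence the ring tangle is simple.

\subsection{A tangle from the Hopf fibration}

The exterior of our first tangle is a pair of pants, thickened, with three
solid tori attached.  Embeddings of such objects in $S^3$ are studied
in~\cite{EO}.  We need only the following case.

\begin{proposition}\label{prop:X}
  Let $p+q+r=1$ and $|p|,|q|,|r|\ge2$.  There is a simple tangle, without
  closed components, whose exterior $X=X(p,q,r)$ has group
  \[
  \pi_1X=\langle x,y,z\mid x^py^qz^r=1\rangle .
  \]
\end{proposition}

\begin{proof}
  Remove three fibered solid tori $U_1,U_2,U_3$ from the Hopf fibration of
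  $S^3$.  What remains is a circle bundle over a pair of pants $P$.  The
  boundary curves of a section wind $b_1,b_2,b_3$ times around
  $U_1,U_2,U_3$.  As the Euler number is $\pm1$, we can orient the fibers
  so that $b_1+b_2+b_3=1$.  Multiplying the section by a map $P\to S^1$
  changes $(b_1,b_2,b_3)$ by an arbitrary triple with sum zero.  So we may
  assume that $(b_1,b_2,b_3)=(p,q,r)$.

  Let $X$ be the union of the $U_i$ and a product neighborhood of the
  section.  Van Kampen's theorem gives the presentation.  The closure of
  $S^3-X$ is $P\times I$, which is a ball with two 1-handles.  Thus $X$ is
  the exterior of the tangle formed by the cores of the handles in the
  complement of this ball.

  The group $\pi_1X$ is the amalgam of the free group $\langle x,y\rangle$
  and $\langle z\rangle$ over $\langle x^py^q\rangle$, which is malnormal
  in $\langle x,y\rangle$.  So only the identity fixes a path of length
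  three in the Bass--Serre tree.  A subgroup $\Z^2$ would therefore fix a
  vertex or act faithfully on a line, and both are impossible.  Hence
  there are no incompressible tori and no local knots.  Being a
  submanifold of $S^3$ with connected boundary, $X$ is irreducible.  By
  Lyndon and Sch\"utzenberger~\cite{LS}, elements of a free group with
  $x^py^qz^r=1$ commute.  So the nonabelian group $\pi_1X$ is not free.
  The tangle is therefore nontrivial, and its frontier is incompressible.
\end{proof}

\subsection{A tangle carrying normal generators}

Silver, Whitten and Williams~\cite{SWW} obtain normal generators from the
two meridians at an unknotting crossing.  Our second tangle is a local
form of their idea, which works in every knot containing it.

\begin{proposition}\label{prop:S}
  There is a simple tangle $S$ without closed components, with exterior
  $W$ and frontier $F$, together with conjugate meridians $x,y\in\pi_1W$
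  and a nontrivial element $\delta\in\pi_1F$, such that $yx^{-1}$ and
  $\delta$ both lie in the normal closure of $[x,y]$ in $\pi_1W$.
\end{proposition}

\begin{proof}
  Start with an oriented trivial tangle $(B,t_1\cup t_2)$ with exterior
  $M$.  Let $\delta$ be the boundary of a disk separating $t_1$ from
  $t_2$.  Take a short proper arc in $M$ running alongside $t_1$, with
  both ends on $\partial N(t_1)$.  By Theorem~\ref{thm:myers}, homotope it
  to an arc $\beta$ with excellent exterior.  The positive meridians $x,y$
  at the ends of $\beta$ are equal in $\pi_1M$.

  In the ball around $\beta$, add a circle $\gamma$ representing $yx^{-1}$
  so as to form a ring tangle.  Let $S_n$ be the tangle obtained from
  $(B,t_1\cup t_2)$ by $1/n$-surgery on $\gamma$, and let $W_n$ be its
  exterior.  The surgery inserts $n$ full twists along $\beta$, and the
  group of the inserted tangle is still generated by $x$ and $y$.
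  Lemma~\ref{lem:insertion} gives $\pi_1W_n/\ncl{[x,y]}\cong\pi_1M$.  Both
  $yx^{-1}$ and $\delta$ are trivial in this quotient.

  It remains to show that $S_n$ is simple for large $n$.  Close up
  $(B,t_1\cup t_2\cup\gamma)$ with a second ring tangle.  The resulting
  link is hyperbolic by Lemma~\ref{lem:gluing}.  By the hyperbolic Dehn
  surgery theorem~\cite{Th}, for large $n$ the link $L_n$ obtained by
  $1/n$-surgery on $\gamma$ is hyperbolic, and the core of the surgery is
  a geodesic.  This core is freely homotopic to $u=yx^{-1}$ up to
  orientation, so $u\ne1$ in $\pi=\pi_1W_n$.

  Since $[x,y]$ is conjugate to $[x,u]$, we have
  $\ncl u\subset[\pi,\ncl u]$.  Thus $u$ lies in every term of the lower
  central series of $\pi$.  So $\pi$ is not free, and $S_n$ is nontrivial.
  It has no local knots, because $L_n$ is hyperbolic and has more than one
  component.  Hence $F$ is incompressible in $W_n$, and $\pi$ injects into
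  the group of $L_n$.  An incompressible torus in $W_n$ would then be
  parallel to a component of $\partial E(L_n)$.  This is impossible, as
  all of $L_n$ lies on one side of the torus.  Finally $W_n$ is
  irreducible, since its boundary is connected.
\end{proof}

We fix $S$, $x$, $y$ and $\delta$ for use in Section~\ref{sec:orders}, and
put
\begin{equation}\label{eq:wn}
  \omega_n=(yx^{-1})^nx\in\pi_1W .
\end{equation}

\begin{lemma}\label{lem:killer}
  If a knot $K$ contains $S$, then every $\omega_n$ normally generates
  $G(K)$.
\end{lemma}

\begin{proof}
  Modulo $\omega_n$, both $x$ and $y$ are powers of $u=yx^{-1}$, so they
  commute.  Then $u=1$ by Proposition~\ref{prop:S}, and so the meridian
  $x=u^{-n}$ is trivial.
\end{proof}

\section{The equation $x^py^qz^r=1$ and nonexistence of nonabelian images}
\label{sec:equation}

In this section we prove the obstruction on which our results rest.  It is
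an analogue for knot groups of the Lyndon--Sch\"utzenberger theorem.  By
an exceptional fiber of $E(K')$ we mean an exceptional fiber of a Seifert
piece of its JSJ decomposition.

\begin{theorem}\label{thm:rigid}
  For each nontrivial knot $K'$ there is a number $N$ with the following
  property.  Let $p+q+r=1$, where $|p|,|q|,|r|\ge N$ and $p,q,r$ are prime
  to the orders of the exceptional fibers of $E(K')$.  Let
  $\psi\colon\pi_1X(p,q,r)\to G(K')$ be a homomorphism.  Suppose either
  that $K'$ is hyperbolic, or that $\psi$ sends the meridians of both
  strands to normal generators of $G(K')$.  Then $\psi$ has abelian image.
\end{theorem}

Throughout this section we put $a=x^p$, $b=y^q$ and $c=z^r$, so that
$abc=1$.  The next two lemmas do not use $p+q+r=1$.  In them we can
reorder $a,b,c$ at will, by rotating or inverting the relation.

\subsection{Groups acting on trees}

Let a group act on a simplicial tree without inversions.  Write $\ell(g)$
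for the translation length of $g$, and $C_g$ for its axis or its fixed
subtree.  We use the following standard facts~\cite{CM,Pa}.
\begin{itemize}
\item[(T1)] If $C_g$ meets $C_h$, then $\ell(gh)\le\ell(g)+\ell(h)$.  If
  they are at distance $d>0$, then $\ell(gh)=\ell(g)+\ell(h)+2d$, and the
  axes of $gh$ and $hg$ both contain the segment joining $C_g$ to $C_h$.
\item[(T2)] If $g$ and $h$ are hyperbolic and their axes overlap in length
  $\Delta<\min\{\ell(g),\ell(h)\}$, then
  $\ell(gh)\ge\ell(g)+\ell(h)-2\Delta$.  Here $\Delta=0$ if the axes are
  disjoint.
\end{itemize}

\begin{lemma}\label{lem:tree}
  Suppose that only the identity fixes a path of length three pointwise.
  If $x^py^qz^r=1$ with $|p|,|q|,|r|\ge20$, then $a,b,c$ fix a common
  vertex or preserve a common line.
\end{lemma}

\begin{proof}
  Assume that $\ell(a)\ge\ell(b)\ge\ell(c)$.  If $\ell(a)=0$, there is a
  common fixed vertex by (T1).  So let $\ell(a)>0$; then $\ell(a)\ge20$.

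  Suppose first that $\ell(b)\ge\ell(a)/4$, and let $\Delta$ be the length
  of $C_a\cap C_b$.  If $\Delta<\ell(b)$, then (T2) gives
  $\ell(b)\ge\ell(c)\ge\ell(a)+\ell(b)-2\Delta$.  So
  $\Delta\ge\ell(a)/4$ in any event.  In this case put $x'=y$.

  Suppose next that $\ell(b)<\ell(a)/4$.  Since $bc=a^{-1}$, (T1) shows
  that $C_b$ and $C_c$ are at distance more than $\ell(a)/4$.  Hence the
  axes of $bc=a^{-1}$ and $cb=b^{-1}a^{-1}b$ overlap in more than this
  length.  In this case put $x'=b^{-1}xb$.

  In both cases $x$ and $x'$ are hyperbolic, with translation lengths at
  most $\ell(a)/20$.  Their axes overlap in length at least
  $\ell(a)/4\ge\ell(x)+\ell(x')+3$.  Invert $x'$ if necessary, so that the
  two elements translate the overlap in the same direction.  Then $xx'$
  and $x'x$ agree on a path of length three, so they are equal.  Hence
  $C_{x'}=C_x$.  In both cases this implies that $b$ preserves $C_x$, and
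  so do $a$ and~$c$.
\end{proof}

\subsection{Computation for hyperbolic pieces}\label{subsec:hyperbolic}

Let $\Gamma\subset\PSL(2,\C)$ be a torsion-free lattice.  We represent its
elements by matrices in $\SL(2,\C)$, and write $L(g)\ge1$ for the spectral
radius of $g$.  We recall three facts.
\begin{itemize}
\item[(H1)] Maximal abelian subgroups of $\Gamma$ are malnormal.  Thus
  commutation is transitive on nontrivial elements, and if $g$ commutes
  with $hgh^{-1}$, then $g=hgh^{-1}$.
\item[(H2)] Two elements $g,h$ commute if and only if $\tr[g,h]=2$.
\item[(H3)] A bounded subset of $\C$ contains only finitely many traces,
  and $0$ is not a trace.  In particular, there is $L_0>1$ with
  $L(g)\ge L_0$ for all loxodromic $g$.
\end{itemize}

\begin{lemma}\label{lem:lattice}
  There is a number $N$, depending on $\Gamma$, such that if
  $|p|,|q|,|r|\ge N$ and $x^py^qz^r=1$ in $\Gamma$, then $x,y,z$ commute.
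\end{lemma}

\begin{proof}
  Put
  \begin{align*}
  \kappa(g,h)&=\tr[g,h]-2=-\det(gh-hg)\\
  &=(\tr g)^2+(\tr h)^2+(\tr gh)^2-\tr g\,\tr h\,\tr gh-4 .
  \end{align*}
  By (H2) and (H3) there is $\epsilon>0$ such that
  $|\kappa(g,h)|\ge\epsilon$ whenever $g$ and $h$ do not commute.

  Let $g\ne1$ have eigenvalue $\lambda$.  Then
  $g^n=\sigma_n(g)g-\sigma_{n-1}(g)I$, where
  $\sigma_n(g)=(\lambda^n-\lambda^{-n})/(\lambda-\lambda^{-1})$ for
  loxodromic $g$, and $\sigma_n(g)=\pm n$ for parabolic $g$.  The
  determinant formula for $\kappa$ gives
  \begin{equation}\label{eq:powers}
    \kappa(g^m,h^n)=\sigma_m(g)^2\sigma_n(h)^2\kappa(g,h).
  \end{equation}
  Take $N\ge20$ with $L_0^N\ge2$.  For $|n|\ge N$ we then have
  \begin{equation}\label{eq:sigma}
    |\sigma_n(g)|\ge\tfrac14L(g)^{|n|-1}\ge\tfrac14L(g^n)^{19/20}.
  \end{equation}

  Suppose that $\langle x,y,z\rangle$ is nonabelian.  Arrange that
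  $\alpha=L(a)$ and $\beta=L(b)$ satisfy $\alpha\ge\beta\ge L(c)$.  By
  (H1), $x$ commutes with neither $y$ nor $bxb^{-1}$.  Put
  \[
  \eta=(\tr b)^2+(\tr ab)^2-\tr a\,\tr b\,\tr ab .
  \]
  Then $\kappa(a,b)=(\tr a)^2-4+\eta$.  Applying the trace formula for
  $\kappa$ to the pair $a$, $ba^{-1}b^{-1}$ gives the known identity
  $\kappa(a,bab^{-1})=\kappa(a,b)\eta$ (cf.~\cite{GM}).  Since
  $|\tr a|\le2\alpha$ and $|\tr b|,|\tr ab|\le2\beta$, we have
  $|\eta|\le16\alpha\beta^2$.  Together with \eqref{eq:powers}
  and~\eqref{eq:sigma}, this yields
  \begin{align*}
    \tfrac{\epsilon}{256}(\alpha\beta)^{19/10}
    &\le|\kappa(a,b)|\le20\alpha^2\beta,\\
    \tfrac{\epsilon}{256}\alpha^{19/5}
    &\le|\kappa(a,bab^{-1})|\le320\alpha^3\beta^3 .
  \end{align*}
  The first line gives $\beta^3\le C_1\alpha^{1/3}$ and the second gives
  $\alpha^{4/5}\le C_2\beta^3$, where $C_1,C_2$ depend only on $\epsilon$.
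  So $\alpha\le\alpha_0$ for some $\alpha_0$ depending only on $\epsilon$.

  Enlarge $N$ so that $L_0^N>\alpha_0$ and $N^4\epsilon>20$.  Then $x$ is
  not loxodromic.  Hence $\alpha=\beta=1$, and $x$ and $y$ are parabolic.
  Now \eqref{eq:powers} gives $p^2q^2\epsilon\le|\kappa(a,b)|\le20$, a
  contradiction.
\end{proof}

\subsection{General knot groups}

The Seifert pieces of a nontrivial knot exterior are torus knot exteriors,
cable spaces and composing spaces~\cite{JS,Bu}.  The last kind have no
exceptional fibers.

\begin{lemma}\label{lem:fiber}
  An exceptional fiber $e$ of $E(K')$ does not normally generate $G(K')$.
\end{lemma}

\begin{proof}
  Let $T$ be the boundary torus facing $K'$ of the piece containing $e$.
  It bounds a solid torus $V\supset K'$ whose core $J$ is a nontrivial
  knot.  By the description of the pieces, $J$ is a cable of the knot $e$.
  Say that $J$ runs $m\ge2$ times along $e$ and has linking number $k$
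  with it.  If $K'$ has winding number $w$ in $V$, then $e$ has linking
  number $kw$ with $K'$.  So we may assume that $|k|=|w|=1$.  As $J$ is
  nontrivial, $e$ is then knotted.

  The group $G(J)$ is the amalgam of the group of the knot $e$ and the
  infinite cyclic group $\langle e\rangle$, in which the slope $k/m$ is
  identified with $e^m$.  Hence $\Pi=G(J)/\ncl e$ is the fundamental group
  of the $k/m$-surgery on $e$.  It is nontrivial by Property~P~\cite{KM}.
  Since $|w|=1$, the map $H_1(T)\to H_1(V-K')$ is an isomorphism.  So
  $\pi_1T\to\Pi$ extends over $\pi_1(V-K')$, and we obtain an epimorphism
  $G(K')\to\Pi$ killing~$e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
  Take $N\ge20$ so that Lemma~\ref{lem:lattice} applies to all hyperbolic
  pieces of $E(K')$.  This settles the case of hyperbolic $K'$.  In the
  other case, write $x,y,z$ also for their images under $\psi$, and let
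  $H=\langle x,y,z\rangle$.

  Consider the action of $G(K')$ on the Bass--Serre tree of the JSJ
  decomposition.  At a hyperbolic vertex, the edge groups are malnormal in
  the vertex group, and those of distinct edges meet trivially.  At a
  Seifert vertex $v$, the regular fiber generates a central subgroup $Z_v$
  of the vertex group $G_v$.  The quotient $\Gamma_v=G_v/Z_v$ is a
  Fuchsian group.  It is a free product of cyclic groups, whose finite
  orders are those of the exceptional fibers.  The edge groups at $v$ are
  the preimages of its maximal parabolic subgroups.  These subgroups are
  malnormal in $\Gamma_v$, and the groups of distinct edges meet in $Z_v$.
  Fiber subgroups of adjacent Seifert vertices meet trivially.  Therefore
  only the identity fixes a path of length three, and
  Lemma~\ref{lem:tree} applies.

  Suppose that $a,b,c$ preserve a line.  Its stabilizer acts faithfully on
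  it and is torsion-free, so it is a cyclic group of translations.  Each
  of $x,y,z$ is then trivial or has this line as its axis.  So $H$ is
  cyclic.

  Otherwise $a,b,c$ fix a vertex $v$, and $x,y,z$ are elliptic.  If $x$
  fixes a vertex and $x^p$ fixes an edge at that vertex, then $x$ fixes
  the edge.  This follows from the malnormality just mentioned and, at a
  Seifert vertex, from the fact that $p$ is prime to the orders of torsion
  elements of the Fuchsian quotient.  Hence $x$ and $x^p$ have the same
  fixed subtree.  The same applies to $y$ and $z$, so $H\subset G_v$.  If
  $v$ is hyperbolic, $H$ is abelian by Lemma~\ref{lem:lattice}.

  Let $v$ be a Seifert vertex, and let $\bar H$ be the image of $H$ in
  $\Gamma_v$.  Apply Lemma~\ref{lem:tree} to the action of $\Gamma_v$ on a
  tree with trivial edge groups and finite cyclic vertex groups.  The
  image of $x$ either has the same axis as the image of $a$, or has finite
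  order and is a power of the image of $a$.  The same holds for $y$ and
  $z$.  So $\bar H$ fixes a vertex or preserves a line, and it is cyclic
  or infinite dihedral.  If it is cyclic, then $H$ is abelian.

  Suppose that $\bar H$ is infinite dihedral.  It is normally generated by
  the images of the two meridians, so one of these images is a reflection.
  An element of $G_v$ with nontrivial image of finite order in $\Gamma_v$
  is conjugate to a power of an exceptional fiber.  By the hypothesis on
  $\psi$, this fiber normally generates $G(K')$.  This contradicts
  Lemma~\ref{lem:fiber}.
\end{proof}

\begin{remark}
  The hypothesis on the meridians cannot be omitted.  The trefoil group
  contains elements $s$ and $t\ne1$ with $sts^{-1}=t^{-1}$.  For odd $p$
  and $q$, a noncommuting solution is $x=s^q$, $y=(st^{-r})^{-p}$, $z=t$.
\end{remark}

\section{Knots with prescribed epimorphisms}\label{sec:prescribed}

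In this section we start from a knot having the epimorphisms we want, and
insert tangles to remove the others.

\subsection{Removing unwanted epimorphisms}

For use in Section~\ref{sec:orders}, we include a version in which a given
tangle is left untouched.  Let $K_0$ be a knot, and let $\mathcal K$ be a
finite set of nontrivial knots.  We consider two situations.
\begin{itemize}
\item[(I)] $M=E(K_0)$.
\item[(II)] $K_0$ contains a simple tangle with exterior $W$ and frontier
  $F$, the manifold $M$ is the closure of $E(K_0)-W$, and the knots in
  $\mathcal K$ are hyperbolic.
\end{itemize}
Choose a base point on $M\cap\partial E(K_0)$, lying on $\partial F$ in
case (II).  Let $\mu$ be the meridian through it.

\begin{theorem}\label{thm:selection}
  Let $\varphi_i\colon G(K_0)\to G_i$ $(1\le i\le k)$ be homomorphisms to
  knot groups with $\varphi_i(\pi_1M)=G_i$, where $k\ge0$.  By inserting
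  tangles along arcs in $M$, changing $M$ to $M^*$, one can obtain
  hyperbolic knots $K$ of arbitrarily large volume, and epimorphisms
  $\varphi_i^*\colon G(K)\to G_i$ with $\varphi_i^*(\mu)=\varphi_i(\mu)$,
  such that the following holds.
  \begin{itemize}
  \item[(I)] Every epimorphism $\psi\colon G(K)\to G(K')$ with
    $K'\in\mathcal K$ equals $f\circ\varphi_i^*$ for some $i$ and some
    $f\colon G_i\to G(K')$.
  \item[(II)] The surface $F$ is incompressible in $E(K)$, and
    $\varphi_i^*=\varphi_i$ on $\pi_1W$.  If $\psi\colon G(K)\to G(K')$ is
    a homomorphism with $K'\in\mathcal K$ and $\psi(\pi_1M^*)$ nonabelian,
    then $\psi=f\circ\varphi_i^*$ on $\pi_1M^*$ for some $i$ and some
    $f\colon G_i\to G(K')$.
  \end{itemize}
\end{theorem}

The proof uses two algebraic facts.  The first is that every knot group
has a faithful representation in some $\GL(d,\C)$; see Przytycki and
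Wise~\cite{PW}.  The second is the following.

\begin{lemma}\label{lem:normal}
  Let $H^\circ$ be the commutator subgroup of the group of a nontrivial
  knot, or a nonabelian subgroup of the group of a hyperbolic knot.  Then
  $H^\circ$ has no nontrivial abelian subnormal subgroup, and
  $[L_1,L_2]\ne1$ for all nontrivial normal subgroups $L_1,L_2$
  of~$H^\circ$.
\end{lemma}

\begin{proof}
  Acylindrically hyperbolic groups are nonabelian and are not direct
  products of two infinite groups, and their infinite normal subgroups are
  again acylindrically hyperbolic~\cite{Os}.  The class includes
  nonabelian free groups, non-elementary Kleinian groups, and the groups
  of all nontrivial knots other than torus knots~\cite{MO}.  The
  commutator subgroup of a nontrivial torus knot group is nonabelian free.
  So in all cases $H^\circ$ is torsion-free and acylindrically hyperbolic,
  and so is each of its nontrivial subnormal subgroups.  This gives the
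  first claim.  If $[L_1,L_2]=1$, then $L_1\cap L_2$ is abelian, hence
  trivial.  Then $L_1\times L_2$ is a normal subgroup of $H^\circ$, which
  is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:selection}]
  Put $A=\pi_1M$, $R_0=[A,A]$ and $R_i=\Ker(\varphi_i|_A)$, and let
  $R=R_0\cap\cdots\cap R_k$.  Consider the relations
  \begin{equation}\label{eq:relations}
    [\mu,g\mu g^{-1}]=1\qquad(g\in R).
  \end{equation}
  Embed the groups of the knots in $\mathcal K$ in a common $\GL(d,\C)$.
  Each relation defines a Zariski closed subset of the affine algebraic
  set $\operatorname{Hom}(A,\GL(d,\C))$.  By Hilbert's basis theorem there
  are $g_1,\ldots,g_s\in R$ such that any homomorphism $A\to G(K')$, with
  $K'\in\mathcal K$, which satisfies \eqref{eq:relations} for
  $g_1,\ldots,g_s$ satisfies it for all $g\in R$.  By adding copies of the
  identity to the list, we can make $s$ as large as we like.

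  Choose disjoint proper arcs $\beta_1,\ldots,\beta_s$ in $M$, with ends
  on $\partial E(K_0)$ near the base point, which represent
  $g_1,\ldots,g_s$.  The meridians at the ends of $\beta_j$ are $\mu$ and
  $g_j\mu g_j^{-1}$.  By Theorem~\ref{thm:myers} we may assume that the
  exterior of the arcs is excellent.  Let $m$ be a large common multiple
  of the orders of all exceptional fibers of the $E(K')$,
  $K'\in\mathcal K$.  Then Theorem~\ref{thm:rigid} applies to
  $(p,q,r)=(m+1,m+1,-2m-1)$ for every $K'\in\mathcal K$.  Insert the
  tangle with exterior $X(p,q,r)$ along each $\beta_j$, and call the
  resulting knot $K$.  By Lemma~\ref{lem:gluing} and
  Proposition~\ref{prop:X}, $K$ is hyperbolic of volume at least $v_8s$,
  and $F$ is incompressible in case~(II).

  Lemma~\ref{lem:insertion} gives an epimorphism
  \[
  \theta\colon\pi_1M^*\longrightarrow
  \bar A=A/\ncl{[\mu,g_j\mu g_j^{-1}],\ 1\le j\le s}.
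  \]
  Since $\varphi_i(g_j)=1$, each $\varphi_i$ induces an epimorphism
  $\bar\varphi_i\colon\bar A\to G_i$.  Put
  $\varphi_i^*=\bar\varphi_i\circ\theta$.  In case (II) this agrees with
  $\varphi_i$ on $\pi_1F$, and we extend it over $\pi_1W$ by~$\varphi_i$.

  Now let $\psi$ be as in the statement, and put $H=\psi(\pi_1M^*)$.  In
  case (I), $\psi$ sends all meridians to normal generators.  So in both
  cases Theorem~\ref{thm:rigid} shows that the group of each inserted
  tangle has abelian image.  By Lemma~\ref{lem:insertion} we have
  $\psi=\bar\psi\circ\theta$ on $\pi_1M^*$ for some $\bar\psi$.  The
  composite $\chi\colon A\to\bar A\to H$ is onto, and it satisfies all the
  relations~\eqref{eq:relations}.

  Put $H^\circ=[H,H]$ in case (I), and $H^\circ=H$ in case (II).  Each
  $\chi(R_i)$ is normal in $H$ and lies in $H^\circ$.  In case (I) the
  latter holds because an epimorphism of knot groups is an isomorphism on
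  abelianizations, so that $R_i\subset[A,A]$.

  We claim that $L=\chi(R)$ is trivial.  Let $v=\chi(\mu)$.  Since $\mu$
  normally generates $G(K)$, we have $v\ne1$.  By \eqref{eq:relations},
  the conjugates of $v$ by elements of $L$ commute with one another.  So
  the elements $[l,v]$, $l\in L$, generate an abelian subgroup of $L$.  It
  is normal in $L$, because $l'[l,v]l'^{-1}=[l'l,v][l',v]^{-1}$.  By
  Lemma~\ref{lem:normal} it is trivial.  Thus $v$ lies in the centralizer
  of $L$ in $H$, which is a normal subgroup of $H$.  In case (I) this
  centralizer is all of $H$, and in case (II) it is a nontrivial normal
  subgroup of $H^\circ$.  In either case Lemma~\ref{lem:normal} gives
  $L=1$.

  The iterated commutator $[\cdots[[R_0,R_1],R_2],\ldots,R_k]$ lies in
  $R$, so $\chi$ kills it.  By Lemma~\ref{lem:normal} again,
  $\chi(R_i)=1$ for some $i$.  As $H$ is nonabelian, $i\ne0$.  Hence
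  $\chi=f\circ\varphi_i|_A$ for some $f\colon G_i\to G(K')$.  It follows
  that $\bar\psi=f\circ\bar\varphi_i$, and so $\psi=f\circ\varphi_i^*$ on
  $\pi_1M^*$.
\end{proof}

\subsection{Infinitely many examples for a given target}

We recall the realization theorem mentioned in the introduction.

\begin{theorem}[Gonz\'alez-Acu\~na~\cite{GA}, Johnson~\cite{Jo}]
  \label{thm:johnson}
  If $w$ normally generates a finitely generated group $G$, then there is
  a knot $J$ and an epimorphism $G(J)\to G$ taking a meridian to~$w$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:prescribed}]
  Let $J_i$ be the knot given by Theorem~\ref{thm:johnson} for
  $w_i\in G(K_i)$.  Let $K_0=J_1\#\cdots\#J_k$, which is the unknot if
  $k=0$.  Its group is the amalgam of the $G(J_i)$ along the chosen
  meridians.  Abelianizing all factors but the $i$th gives a retraction
  onto $G(J_i)$.  We thus have epimorphisms $G(K_0)\to G(K_i)$ sending a
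  common meridian to $w_i$.  Now apply Theorem~\ref{thm:selection}(I).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:targets}]
  Clearly (2) implies (1).  Assume (1), and let
  $\varphi\colon G(K)\to G(K')$ be onto.  The image $w$ of a meridian
  normally generates $G(K')$.  If an automorphism $f$ took $w$ to a
  meridian, then $f\circ\varphi$ would be meridional.  So (3) holds.

  Assume (3).  Apply Theorem~\ref{thm:prescribed} with $k=1$, $K_1=K'$,
  $\mathcal K=\{K'\}$, and $w_1$ a pseudo-meridian.  Every epimorphism
  $G(K)\to G(K')$ has the form $f\circ\varphi_1$, where $f$ is a
  surjective endomorphism of $G(K')$.  Knot groups are Hopfian, so $f$ is
  an automorphism, and $f(w_1)$ is not a meridian.  Since the volumes are
  unbounded, there are infinitely many such~$K$.
\end{proof}

\section{Realization of pairs of partial orders}\label{sec:orders}

In this section we construct the knots of Theorem~\ref{thm:orders} one at
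a time.  The difficulty is that a non-meridional epimorphism followed by
another epimorphism may be meridional.  We therefore need normal
generators which remain non-meridians in all the earlier knot groups.
These will be the elements $\omega_n$ of \eqref{eq:wn}.  From now on $W$,
$F$, $x$, $y$ and $\delta$ refer to the tangle $S$ of
Proposition~\ref{prop:S}.

\subsection{Homomorphisms to hyperbolic knot groups}

The first lemma is a uniform version of a trace computation
in~\cite{SWW}.

\begin{lemma}\label{lem:trace}
  Let $\Gamma\subset\PSL(2,\C)$ be the group of a hyperbolic knot.  As
  $n\to\infty$, the quantity $|\tr((hg^{-1})^ng)|$ tends to infinity,
  uniformly over all pairs of conjugate elements $g,h\in\Gamma$ which do
  not commute.  In particular, for large $n$ none of the elements
  $(hg^{-1})^ng$ is a meridian.
\end{lemma}

\begin{proof}
  Represent $g$ and $h=kgk^{-1}$, where $k\in\Gamma$, by conjugate
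  matrices.  Put $u=hg^{-1}=[k,g]$ and $t_n=\tr(u^ng)$.  Then $t_0=t_1$
  and $t_{n+1}=(\tr u)t_n-t_{n-1}$.  By (H3), $|t_0|$ has a positive lower
  bound depending only on $\Gamma$.  By (H2), $\tr u\ne2$.  If $\tr u=-2$,
  then $|t_n|=(2n-1)|t_0|$ for $n\ge1$.  Otherwise $u$ has an eigenvalue
  $\lambda$ with $|\lambda|\ge L_0$, and
  \[
  \Big|\frac{t_n}{t_0}\Big|
  =\Big|\frac{\lambda^n+\lambda^{1-n}}{\lambda+1}\Big|
  \ge\frac{L_0^{\,n-1}-1}{2}.
  \]
  This proves the first claim.  The second follows because meridians have
  trace~$\pm2$.
\end{proof}

\begin{corollary}\label{cor:cofinal}
  For every knot $K'$ there is a hyperbolic knot $K\ge_m K'$ whose group
  has infinitely many pseudo-meridians up to automorphisms.
\end{corollary}

\begin{proof}
  Take a short proper arc in $E(K')$ running alongside $K'$, homotope it
  to have excellent exterior, and insert $S$ along it.  The resulting knot
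  $K$ is hyperbolic by Lemma~\ref{lem:gluing}, and $K\ge_m K'$ by
  Lemma~\ref{lem:insertion}.  Since $F$ is incompressible, $\delta\ne1$ in
  $G(K)$, so $x$ and $y$ do not commute.  By Lemmas~\ref{lem:killer}
  and~\ref{lem:trace}, the $\omega_n$ are normal generators with
  $|\tr\omega_n|\to\infty$.  By Mostow rigidity, automorphisms preserve
  absolute values of traces.
\end{proof}

We also need the volume bound of Agol and Liu~\cite{AL}.  It says that if
a finitely presented group $Q$ with $b_1(Q)=1$ maps onto the fundamental
group of an orientable hyperbolic 3-manifold of finite volume, then this
volume is at most a constant $C(Q)$, namely $\pi$ times the presentation
length of $Q$.  Part (1) below is used in the same way in
\cite[Example~2.2]{AL}.

\begin{lemma}\label{lem:volume}
  Let $K$ be a hyperbolic knot.
  \begin{enumerate}
  \item Let $Q$ be finitely presented with $b_1(Q)=1$.  If a homomorphism
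    $Q\to G(K)$ has nonabelian image $H$, then
    $[G(K):H]\vol(K)\le C(Q)$.
  \item An endomorphism of $G(K)$ with nonabelian image is injective.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) Take a compact irreducible core of $\mathbb H^3/H$.  Its boundary is
  nonempty and contains no spheres, and its Euler characteristic
  $1-b_1+b_2$ is nonnegative.  So the boundary consists of tori.  Since
  $H$ is nonabelian, each of them is incompressible and cuts off a cusp.
  Thus $\mathbb H^3/H$ has finite volume, and the bound of Agol and Liu
  applies.

  (2) Let $f$ be the endomorphism, and put $H_j=f^j(G(K))$.  By (1), $H_1$
  has finite index, and hence so does every $H_j$.  By (1) again the
  indices are bounded, so $H_{j+1}=H_j$ for some $j$.  The finitely
  generated linear group $H_j$ is Hopfian, so $f$ is injective on $H_j$.
  Hence $\Ker f$ is finite, and therefore trivial.
\end{proof}

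\subsection{Closing up the tangle}

Orient the strands of $S$, and let $m_1,m_2\in\pi_1F$ be positive
meridians of the two strands.  From now on, a knot containing $S$ is
required to have an orientation extending that of $S$.  Then $m_1$ and
$m_2$ are conjugate in its group.  Tangle insertion outside $S$ preserves
this requirement.  The next lemma uses bands in the manner of
Johnson~\cite{Jo}.

\begin{lemma}\label{lem:closing}
  Let $\rho_i\colon\pi_1W\to G_i$ $(1\le i\le k)$ be homomorphisms to knot
  groups such that $\rho_i(m_1)$ and $\rho_i(m_2)$ are conjugate normal
  generators of $G_i$.  Then there is a knot $K_0$ containing $S$, with
  $E(K_0)=W\cup_FM$, and there are extensions
  $\varphi_i\colon G(K_0)\to G_i$ of the $\rho_i$ with
  $\varphi_i(\pi_1M)=G_i$.
\end{lemma}

\begin{proof}
  The double of $S$ is a two-component link, which we orient compatibly
  with $S$.  Its exterior retracts onto $W$, so each $\rho_i$ extends to
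  its group.  Let $J_i$ be the knot given by Theorem~\ref{thm:johnson} for
  $\rho_i(m_1)\in G_i$.  Take the connected sum of the first component
  with $J_1,\ldots,J_k$, just outside $S$ and next to $m_1$, and call the
  resulting link $L$.  Extend $\rho_i$ to a homomorphism $\varphi_i$ on
  the group of $L$.  To do so, use the chosen epimorphism on $G(J_i)$, and
  the homomorphism with cyclic image $\langle\rho_i(m_1)\rangle$ on
  $G(J_j)$ for $j\ne i$.

  Some $h_i\in G_i$ conjugates $\rho_i(m_2)$ to $\rho_i(m_1)$.
  Multiplying $h_i$ by a power of $\rho_i(m_2)$, we may assume that it
  lies in $[G_i,G_i]$.  Lift it to $\tilde h_i\in[G(J_i),G(J_i)]$, and put
  $h=\tilde h_1\cdots\tilde h_k$.  Then $\varphi_i(h)=h_i$ for every $i$.
  The element $h$ determines an arc outside $S$, joining the two
  components of $L$, whose end meridians are $m_1$ and $hm_2h^{-1}$.  Each
  $\varphi_i$ sends both of these to $\rho_i(m_1)$.

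  Join the components by a band along this arc, respecting orientations,
  to obtain $K_0$.  On the ball around the arc, $\varphi_i$ sends a loop
  to $\rho_i(m_1)$ raised to the linking number of the loop with $L$.  The
  same formula, with $K_0$ in place of $L$, defines $\varphi_i$ there
  after the band move.  Loops generating $G(J_i)$ can be chosen to miss
  this ball and $S$, so $\varphi_i(\pi_1M)=G_i$.
\end{proof}

\subsection{The inductive construction}

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
  Each element of $\mathcal P$ has finitely many elements below it.  So we
  can list $\mathcal P$ in a sequence in which $b$ comes before $a$
  whenever $a>b$.  Put $Q=\pi_1W/\ncl{m_1m_2^{-1}}$.  This is a finitely
  presented group with $b_1(Q)=1$.

  Following the list, we construct hyperbolic knots $K_a$ containing $S$.
  Writing $G_a=G(K_a)$, we maintain the following conditions for all $b$
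  and $c$ treated so far.
  \begin{enumerate}
  \item[(i)] If $b\ge c$, then $K_b\ge K_c$.  If $b\succeq c$, then
    $K_b\ge_m K_c$.
  \item[(ii)] If a homomorphism $\psi\colon G_b\to G_c$ has nonabelian
    image, then $b\ge c$.  If moreover $\psi$ is meridional, then
    $b\succeq c$ and $\psi(\delta)\ne1$.
  \item[(iii)] Every homomorphism $Q\to G_c$ has abelian image.
  \end{enumerate}
  Conditions (i) and (ii) imply the theorem.

  Let $a$ be the next element of the list, and let $\mathcal K$ be the
  finite, possibly empty, set of knots already constructed.  Fix $n$ so
  large that the last assertion of Lemma~\ref{lem:trace} holds for the
  groups of all knots in $\mathcal K$.  For each $b<a$ define
  $\rho_b\colon\pi_1W\to G_b$ as follows.
  \begin{itemize}
  \item If $a\succeq b$, then $\rho_b$ is induced by the inclusion
    $W\subset E(K_b)$.
  \item If $a\not\succeq b$, then $\rho_b$ is the homomorphism with cyclic
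    image which sends both $m_1$ and $m_2$ to $\omega_n\in G_b$.
  \end{itemize}
  By Lemma~\ref{lem:killer}, these satisfy the hypothesis of
  Lemma~\ref{lem:closing}.  Apply that lemma, and then
  Theorem~\ref{thm:selection}(II).  We obtain a hyperbolic knot $K_a$ with
  $E(K_a)=W\cup_FM^*$, and epimorphisms $\varphi_b^*\colon G_a\to G_b$
  extending the $\rho_b$.  We choose $K_a$ to have volume greater than
  $C(Q)$, and greater than $C(G_b)$ for all earlier~$b$.

  If $a\succeq b$, then $\varphi_b^*$ is meridional.  No earlier element
  lies above $a$, so (i) continues to hold.  By
  Lemma~\ref{lem:volume}(1), all homomorphisms to $G_a$ from $Q$ or from
  an earlier $G_b$ have abelian image.  This gives (iii), and it gives
  (ii) for homomorphisms from earlier groups to $G_a$.  Since $F$ is
  incompressible, $\delta\ne1$ in $G_a$.  So Lemma~\ref{lem:volume}(2)
  gives (ii) for endomorphisms of $G_a$.  It remains to prove (ii) for a
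  homomorphism $\psi\colon G_a\to G_c$ with nonabelian image, where $c$ is
  earlier than~$a$.

  Suppose that $\psi(\pi_1M^*)$ is abelian.  The map $\pi_1F\to H_1(M^*)$
  is onto, so $\psi(\pi_1M^*)=\psi(\pi_1F)$, and hence
  $\psi(G_a)=\psi(\pi_1W)$.  The elements $\psi(m_1)$ and $\psi(m_2)$ are
  conjugate and commute, so they are equal by (H1).  Thus $\psi(G_a)$ is
  an image of $Q$, contrary to (iii).

  So $\psi(\pi_1M^*)$ is nonabelian.  By
  Theorem~\ref{thm:selection}(II) there are $b<a$ and $f\colon G_b\to G_c$
  with $\psi=f\circ\varphi_b^*$ on $\pi_1M^*$.  The image of $f$ is
  nonabelian, so $b\ge c$ by (ii).  Hence $a\ge c$.

  Now suppose that $\psi$ is meridional.  Since $m_1$ and $\delta$ lie in
  $\pi_1F$, we have
  \[
  \psi(m_1)=f(\rho_b(m_1)),\qquad\psi(\delta)=f(\rho_b(\delta)).
  \]
  If $a\succeq b$, then $f(m_1)=\psi(m_1)$, so $f$ is meridional.  By
  (ii), $b\succeq c$ and $f(\delta)\ne1$.  Therefore $a\succeq c$ and
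  $\psi(\delta)\ne1$, as required.

  If $a\not\succeq b$, then $f(\omega_n)=(f(y)f(x)^{-1})^nf(x)$ is a
  meridian of $K_c$.  By the choice of $n$, the conjugate elements $f(x)$
  and $f(y)$ commute.  Proposition~\ref{prop:S} now gives $f(x)=f(y)$ and
  $f(\delta)=1$.  It follows that $f(x)=f(\omega_n)$ is a meridian.  Thus
  $f$ is a meridional homomorphism with nonabelian image which kills
  $\delta$, contrary to (ii).  So this case does not occur, and the
  induction is complete.
\end{proof}

\end{document}
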